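\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\title{A nonrelativistic potential reproducing the $S$, $P$ and $D$ wave
$b\overline{b}$ quarkonia within the experimental errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a smooth, local, confining potential, with the quark mass
$m_b=4.6$ GeV, can reproduce seven masses, three leptonic widths and three
dipole observables of the $b\overline{b}$ quarkonia, each within one standard
deviation ($\chi^2=2.6$ for 13 data). These include the $1D$ and $3P$ levels
and the leptonic ratio $3S/1S$, which the potential of Motyka and Zalewski
misses by four to nine standard deviations. The construction starts from an
elementary solvable model with thirteen constants, so it is an existence result
rather than an economical parametrization. Bounds valid for every potential are
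also derived. One of them, $m_b\langle 1P|r|2S\rangle^2\le 12.97$ GeV$^{-1}$,
is saturated to 93\% by our example.
\end{abstract}

Potential models of the $b\overline{b}$ system are usually content with an
accuracy of several MeV, although most of the masses are known ten times better.
Motyka and Zalewski \cite{MZ1} asked whether a nonrelativistic model can agree
with the data below the strong decay threshold within the experimental errors.
They searched the family $-ar^{-\alpha}+br^{\beta}+\mbox{const}$ and found that
\begin{equation}\label{mz}
V(r)=0.706380\left(\sqrt r-\frac{0.460442}{r}\right)+8.81715,\qquad m_b=4.80303
\end{equation}
(GeV units are used throughout) described the five levels then known, together
with their leptonic and radiative decays.

The data have since outgrown this answer. Potential (\ref{mz}) puts the $1D$ and
$3P$ multiplets at 10155 and 10525 MeV \cite{MZ2}, and they were later found
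near 10165 and 10517 MeV. It gives $|\psi_{3S}(0)/\psi_{1S}(0)|^2=0.36$, where
the measured value is now $0.396\pm0.009$. Other potentials have similar
troubles. The inverse scattering potential of Kwong and Rosner \cite{KWR} has
the $1D$ level at 10156 MeV. In the recent calibration of Mahmood et al.\
\cite{MAH} a Cornell potential leaves an r.m.s.\ residual of 6.1 MeV on six
bottomonium levels, and all four models considered there underestimate the
leptonic ratios by 7\% to 16\%. One might conclude that the present data exclude
the local Schr\"odinger equation itself. We show that they do not, by
constructing a potential which fits them. We know of no earlier potential with
this property. We also derive restrictions which the data impose whatever the
potential may be.

We use the same equation as ref.~\cite{MZ1},
\begin{equation}\label{schr}
-\frac{1}{m_b}\vec\nabla^2\psi+V(r)\psi=M\psi ,
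\end{equation}
with one function $V$ for all the states, but we do not prescribe its form. With
\begin{equation}\label{scale}
x=\sqrt{m_b}\,r,\qquad V(r)=9.4605+W(x),\qquad M=9.4605+E ,
\end{equation}
the quark mass drops out of the radial equation,
\begin{equation}\label{rad}
H_lu\equiv-u''+\left[W(x)+\frac{l(l+1)}{x^2}\right]u=Eu .
\end{equation}
Let $N=\int_0^\infty u^2dx$, and for the $S$ states take $u'(0)=1$. Then
\begin{equation}\label{obs}
|\psi_{nS}(0)|^2=\frac{m_b^{3/2}}{4\pi N_{nS}},\qquad
r_{kn}\equiv|\langle kP|r|nS\rangle|=\frac{x_{kn}}{\sqrt{m_b}},\qquad
x_{kn}=\frac{\left|\int_0^\infty x\,u_{kP}u_{nS}\,dx\right|}{\sqrt{N_{kP}N_{nS}}}.
\end{equation}

Our thirteen observables are listed in Table 1. They are seven spin triplet
masses, three leptonic widths, the dipole matrix elements $r_{12}$ and $r_{23}$,
and the ratio $r_{21}/r_{22}$. They determine all eight observables of
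ref.~\cite{MZ1} and contain two more levels. The experimental input is taken
from ref.~\cite{PDG}. The widths are related to (\ref{obs}) by
\begin{gather}
\Gamma_{ee}(nS)=0.70\,\frac{16\pi\alpha^2}{9M_{nS}^2}\,|\psi_{nS}(0)|^2,\label{lept}\\
\Gamma(nS\to kP_J)=\frac{4(2J+1)}{243}\,\alpha E_\gamma^3r_{kn}^2,\qquad
\Gamma(kP_J\to nS)=\frac{4}{81}\,\alpha E_\gamma^3r_{kn}^2,\label{e1}
\end{gather}
where now $\alpha=1/137.036$.

Some remarks on this input are needed. The masses are centres of gravity of the
triplets, and two of the triplets are incomplete. For $3P$ the $J=1,2$ masses
are $10513.4\pm0.7$ and $10524.0\pm0.8$ MeV. We put the $J=0$ state at 10495
MeV, which keeps the ratio of the two fine splittings at the value found in both
the $1P$ and $2P$ multiplets. For $1D$ we add $1\pm1$ MeV to the measured $J=2$
mass $10163.7\pm1.4$ MeV. The three models compared in ref.~\cite{MZ2} give
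between 0 and 2.2 MeV for this shift. The factor 0.70 in (\ref{lept}) is the QCD
correction, of the size quoted in ref.~\cite{MZ1}. We assign no error to it,
which makes the test stricter.

The dipole amplitudes extracted with (\ref{e1}) for $J=0,1,2$ are
\[
\begin{array}{llll}
r_{12}: & 1.534(81), & 1.677(49), & 1.682(41),\\
r_{23}: & 2.35(12), & 2.69(13), & 2.63(16),\\
r_{21}/r_{22}: & 0.077(19), & 0.122(9), & 0.150(14).
\end{array}
\]
We average them, like the masses, with the weights $2J+1$. To the errors of the
first two averages we add in quadrature 4.1\% and 4.6\% from the total widths of
$\Upsilon(2S)$ and $\Upsilon(3S)$. As in ref.~\cite{MZ1}, the suppressed
transition $3S\to1P$ is not used. Its amplitude depends strongly on $J$.

The construction has two stages. We first fit the data with a solvable model,
and then show that this model is a limit of smooth potentials. The model is a
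staircase, $W=W_i$ for $x_i<x<x_{i+1}$, with $x_6=\infty$ and
\begin{equation}\label{stair}
\begin{array}{c|cccccc}
i & 0&1&2&3&4&5\\ \hline
x_i & 0&0.2&1.34&4&6.77&11.5\\
W_i & -12&-1.327&-0.118&0.3367&0.7138&1.238
\end{array}
\qquad m_b=4.6 .
\end{equation}
The functions $u$ and $u'$ are continuous, except that at $x_3$ we impose in all
the partial waves
\begin{equation}\label{jump}
u'(x_3^+)=u'(x_3^-),\qquad u(x_3^+)=u(x_3^-)+L\,u'(x_3),\qquad L=0.375 .
\end{equation}
This is the contact interaction known as $\delta'$. The constants were adjusted
to the masses and the leptonic ratios by a few steps of first order perturbation
theory. The dipole ratios $r_{23}/r_{12}$ and $r_{21}/r_{22}$ were not adjusted.
The verification which follows does not depend on how the constants were found.
It involves only elementary functions and was done by hand, and the intermediate
values are given in Tables 2 and 3.

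In the $i$-th interval put $q=E-W_i$ and define
\begin{equation}\label{lower}
\begin{array}{lll}
l=0: & F=u, & F'=u',\\
l=1: & F=u'+u/x, & F'=F/x-qu,\\
l=2: & F=3G/x-qu, & F'=F/x-qG,\qquad G=u'+2u/x .
\end{array}
\end{equation}
Differentiating and using (\ref{rad}) one checks that $F'$ is indeed the
derivative of $F$, and that $F''=-qF$. Hence, with $k=\sqrt q$ real or imaginary,
\begin{equation}\label{prop}
\begin{split}
F(x+d)&=F(x)\cos kd+F'(x)\,k^{-1}\sin kd,\\
F'(x+d)&=-F(x)\,k\sin kd+F'(x)\cos kd .
\end{split}
\end{equation}
Since $q\ne0$ in all the cases below, relations (\ref{lower}) can be solved for
$u$ and $u'$ at the other end of the interval. The regular solution has
$F\propto\sin kx$ in the first interval. The decaying solution has
$F\propto e^{-|k|x}$ in the last one.

Carry these two solutions to a common point $x_*$, and let $D(E)$ be the value
of $u'/u$ for the regular solution minus that for the decaying one. The levels
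are the zeros of $D$. Condition (\ref{jump}) preserves Wronskians, so the usual
identity $dD/dE=-N/u(x_*)^2$ holds, where $u$ is obtained by joining the two
solutions continuously. At each of the seven energies in Table 2 we have
$|D|\le5\cdot10^{-5}$ and $3.9<N/u(x_*)^2<15$. These energies are therefore the
eigenvalues to within 0.02 MeV.

The radial quantum numbers can be read from the same table. Whenever $k$ is
real, $k(x_{i+1}-x_i)<\pi$, so no interval contains more than one node. The
nodes are thus counted by the sign changes of the tabulated $u$, and their
numbers agree with the labels of the states. There are also no unwanted $S$ or
$P$ levels below the $B\overline B$ threshold. At $E=1.1$, just above the
threshold, the regular $S$ wave takes the values $0.18$, $0.43$, $-0.50$,
$-0.38$, $0.53$, $-0.53$ at the six tabulated points, with $u'(x_5)=-0.04$. It
has exactly three nodes, so $E_{4P}>E_{4S}>1.1$.

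The integrals in (\ref{obs}) are elementary too. Within each interval
(\ref{rad}) gives
\begin{equation}\label{norm}
2q\,u^2=\frac{d}{dx}\left[xu'^2+\left(qx-\frac{l(l+1)}{x}\right)u^2-uu'\right].
\end{equation}
Let $u$ be an $S$ wave and $v$ a $P$ wave, and write $\Delta=E_P-E_S$ and
$h(x)=E_P+E_S-2W(x)-2/x^2$. Using $(uv'-u'v)'=(2/x^2-\Delta)uv$ one finds
\begin{equation}
\Delta^2\,xuv=\frac{d}{dx}\left[2u'v'+h\,uv-\left(\frac2x+x\Delta\right)(uv'-u'v)\right].
\end{equation}
The bracket vanishes at zero and at infinity. Its first and last terms are
continuous at every $x_i$, including $x_3$. Therefore
\begin{equation}\label{dip}
\Delta^2\int_0^\infty xuv\,dx=\sum_{i=1}^5\left[(huv)(x_i^-)-(huv)(x_i^+)\right].
\end{equation}
The contributions to (\ref{norm}) and (\ref{dip}) are listed in Table 3.
Substituting the results into (\ref{scale}), (\ref{obs}) and (\ref{lept}) we get
the third column of Table 1. The largest deviation from experiment is 0.9
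standard deviations, and no mass is off by more than 0.25 MeV. Treating the
errors as independent,
\begin{equation}\label{chi}
\chi^2=2.6\quad\mbox{for 13 data.}
\end{equation}
For potential (\ref{mz}) the $1D$ and $3P$ levels alone contribute more than 100.

Condition (\ref{jump}) is not yet a potential. Cheon and Shigehara \cite{CHS}
found that it can be approximated by local potentials, and this was proved by
Exner, Neidhardt and Zagrebnov \cite{ENZ}. We need the convergence of $\psi(0)$
and of the dipole integrals as well, so we give a direct argument. For
$0<\epsilon<L$ choose a smooth function $\rho$ with $0<\rho\le1$, equal to one
outside the layer $x_3<x<x_3+\epsilon$, and such that $\int dx/\rho=L$ over the
layer. Drop condition (\ref{jump}) and use instead the potential
\begin{equation}\label{weps}
W_\epsilon=W+\frac{(\sqrt\rho)''}{\sqrt\rho}.
\end{equation}
It depends neither on $l$ nor on $E$. In terms of $\phi=u/\sqrt\rho$ and
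$p=\rho\phi'$, which coincide with $u$ and $u'$ outside the layer, the radial
equation reads
\begin{equation}\label{sys}
\phi'=\frac p\rho,\qquad p'=\rho\left[W+\frac{l(l+1)}{x^2}-E\right]\phi .
\end{equation}
Integrated over the layer, the coefficient in the first equation gives $L$, and
the modulus of the coefficient in the second gives $O(\epsilon)$. By Gronwall's
inequality $\phi$ and $p$ stay bounded. It follows that inside the layer
\begin{equation}
p(x)=u'(x_3)+O(\epsilon),\qquad
\phi(x)=u(x_3)+u'(x_3)\int_{x_3}^x\frac{dy}{\rho(y)}+O(\epsilon),
\end{equation}
uniformly for bounded $E$. At $x=x_3+\epsilon$ this is (\ref{jump}) up to
$O(\epsilon)$.

Consequently $D(E)$ converges uniformly near each of the seven levels (a
matching point at $x_3^+$ is moved to $x_3+\epsilon$). Its zeros are simple, so
the levels converge, and with them the wave functions outside the layer. Inside
the layer $|u|\le|\phi|$, so the layer contributes $O(\epsilon)$ to the
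integrals in (\ref{obs}). It contains no new node, because $u(x_3^-)$ and
$u(x_3^+)$ have the same sign for all the states of Table 2. Thus all thirteen
observables tend to their values in Table 1.

Now fix a small $\epsilon$. For a small $\eta$, smooth out the steps over
distances $\eta$, replace the potential for $x<\eta$ by any prescribed Coulomb
potential, and for $x>1/\eta$ let it rise and become linear with any prescribed
positive slope. The first two changes can be made with
$\int x|\delta W|dx=O(\eta)$. By the Volterra equation for the regular solution,
normalized to $x^{l+1}$ at the origin, they change this solution by $O(\eta)$ on
bounded intervals. The last change only raises the potential far inside the
forbidden region. It alters the decaying solution near $x_5$ by an exponentially
small amount and makes its tail fall faster. So the observables converge again
as $\eta\to0$.

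Every entry in Table 1 lies strictly inside its error bar. Therefore, for
$\epsilon$ and then $\eta$ small enough, \emph{equation (\ref{schr}) with
$m_b=4.6$ GeV and a potential which is smooth for $r>0$, Coulombic at small $r$
and linear at large $r$ reproduces each of the thirteen observables within one
standard deviation.}

It might seem that a free function can be made to fit anything. This is not so,
and in one respect the data lie close to the limit of what is possible. Consider
any confining potential which is smooth for $r>0$ and no more singular than
$1/r$ at the origin. Put
\begin{gather*}
\omega_1=E_{1P}-E_{1S},\qquad \omega_n=E_{nS}-E_{1P}\quad(n\ge2),\\
\omega_D=E_{1D}-E_{1P},\qquad \omega_P=E_{2P}-E_{1P},
\end{gather*}
and assume the observed orderings $\omega_2>0$ and $\omega_D<\omega_P$. Let
$X_n=x_{1n}^2=m_br_{1n}^2$ and $R=\sum_nX_n=\langle x^2\rangle_{1P}$. If $u$ is a
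normalized eigenfunction of $H_l$ with eigenvalue $E$, an integration by parts
gives
\begin{equation}
\langle xu|H_{l'}-E|xu\rangle=1+l'(l'+1)-l(l+1).
\end{equation}
Apply this to the $1S$ state with $l'=1$ and to the $1P$ state with $l'=0$ and
$l'=2$, expanding $xu$ each time in the eigenfunctions of $H_{l'}$. The results
are
\begin{equation}\label{sums}
\omega_1X_1\le3,\qquad \omega_1X_1=1+\sum_{n\ge2}\omega_nX_n,\qquad
R\le\frac{5}{\omega_D}.
\end{equation}
These three relations are known. The first two are the dipole sum rules applied
to charmonium by Jackson \cite{JAC}, and the third is an inequality of the
Bertlmann--Martin type \cite{BEM,GRM}. Related bounds on $R$ are discussed in
ref.~\cite{PLO}.

We also need a lower bound on $R$. Let $s$ be the overlap of the normalized
radial functions $u_{1P}$ and $u_{1D}$. The Schwarz inequality gives
$s^2\le R\,\langle x^{-2}\rangle_{1D}$. Since $H_2=H_1+4/x^2$,
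\begin{equation}
\omega_D=\langle H_1-E_{1P}\rangle_{1D}+4\langle x^{-2}\rangle_{1D}
\ge(1-s^2)\,\omega_P+s^2\,\frac4R .
\end{equation}
As $\omega_P>\omega_D$, this is possible only if $R\ge4/\omega_D$.

The first two relations (\ref{sums}) give $\sum_{n\ge2}\omega_nX_n\le2$. Hence
\begin{equation}\label{chain}
\frac{4}{\omega_D}\le R\le\frac3{\omega_1}+X_2+\frac{2-\omega_2X_2}{\omega_3}
\le\frac3{\omega_1}+\frac2{\omega_2}.
\end{equation}
The last two relations (\ref{sums}) give
$(1+\omega_2X_2)/\omega_1+X_2\le X_1+X_2\le5/\omega_D$. Solving both for $X_2$
we find
\begin{equation}\label{bound}
\frac{\omega_3}{\omega_3-\omega_2}
\left(\frac4{\omega_D}-\frac3{\omega_1}-\frac2{\omega_3}\right)
\le m_b\,r_{12}^2\le\frac{5\omega_1/\omega_D-1}{\omega_1+\omega_2}.
\end{equation}

The measured spacings are $\omega_1=0.4395$, $\omega_2=0.1235$,
$\omega_3=0.4552$, $\omega_D=0.2648$ and $\omega_P=0.3603$. The two ends of
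(\ref{chain}) show that no potential could have accommodated a $1D$ level below
10073 MeV. Inequality (\ref{bound}) becomes
\begin{equation}
5.3\le m_b\,r_{12}^2\le12.97 .
\end{equation}
Our potential has $m_br_{12}^2=12.06$, so there is room to lower the upper limit
by about 7\% at most. With the measured $r_{12}$ the quark mass of any
successful model must lie between $1.9\pm0.2$ and $4.7\pm0.4$ GeV.

The quark mass can also be eliminated. The second relation (\ref{sums}) gives
$r_{11}^2/r_{12}^2\ge(\omega_2+1/X_2)/\omega_1\ge0.456$, while our potential has
0.489. In the dipole approximation (\ref{e1}), therefore, every local model
which fits the masses and $r_{12}$ predicts
\begin{equation}
\Gamma\bigl(\chi_{b1}(1P)\to\Upsilon(1S)\gamma\bigr)\ge34\pm3\ \mbox{keV}.
\end{equation}

Three comments on the scope of the result are in order. First, formulae
(\ref{stair}) and (\ref{jump}) contain as many constants as there are data, the
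additive constant in (\ref{scale}) being redundant. Thus (\ref{chi}) is an upper
bound on the minimum of $\chi^2$ over all local potentials, and no confidence
level should be attached to it.

Second, ref.~\cite{MZ1} left open whether a potential of a quite different shape
could fit as well as (\ref{mz}). Ours is such a potential, and it fits the
present data much better. On a coarse scale, however, the two agree. At the
midpoints of the three intervals between $x_2$ and $x_5$ they differ by less
than 25 MeV. This is in line with the view of Quigg and Rosner \cite{QUR} that
the low lying states largely determine the potential, provided that the
potential is understood to be averaged over distance.

Third, the static potential of QCD is increasing and concave \cite{BAC}. The
staircase (\ref{stair}) is increasing but not concave, and the layer in
(\ref{weps}) is neither. We have not settled whether a concave potential can fit
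the thirteen data. Equations (\ref{sys}) suggest a physical reading of the
layer. It lowers the kinetic energy of the radial motion and leaves the
centrifugal term unchanged, so it may be standing in for velocity dependent
terms of the true interaction.

In summary, the $1D$ and $3P$ levels and the present leptonic widths rule out
potential (\ref{mz}) as a description within the experimental errors, but they
do not rule out the local nonrelativistic model. With the potential constructed
here and $m_b=4.6$ GeV, that model reproduces all thirteen observables. For
arbitrary potentials the product $m_br_{12}^2$ is restricted by (\ref{bound}),
and our example nearly reaches the upper limit.

\newpage
\begin{center}
{\bf Table 1}\\
Comparison with experiment. The pull is the deviation of our value in units of
the error. The last two rows follow from the leptonic widths and are not counted
again in $\chi^2$.

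\medskip
\small
\begin{tabular}{||l||c|c|r||c||}
\hline\hline
 & Experiment & This paper & Pull & Potential (\ref{mz}) \cite{MZ1,MZ2}\\
\hline\hline
$M(1S)$ [MeV] & $9460.40\pm0.10$ & 9460.36 & $-0.4$ & 9460\\
$M(2S)$ & $10023.4\pm0.5$ & 10023.62 & $0.4$ & 10023\\
$M(3S)$ & $10355.1\pm0.5$ & 10355.16 & $0.1$ & 10355\\
$M(1P)$ & $9899.9\pm0.4$ & 9899.93 & $0.1$ & 9900\\
$M(2P)$ & $10260.2\pm0.5$ & 10260.33 & $0.3$ & 10260\\
$M(3P)$ & $10517.3\pm0.8$ & 10517.50 & $0.3$ & 10525\\
$M(1D)$ & $10164.7\pm1.7$ & 10164.89 & $0.1$ & 10155\\
\hline
$\Gamma_{ee}(1S)$ [keV] & $1.340\pm0.018$ & 1.340 & $0.0$ & \\
$\Gamma_{ee}(2S)$ & $0.612\pm0.011$ & 0.622 & $0.9$ & \\
$\Gamma_{ee}(3S)$ & $0.443\pm0.008$ & 0.442 & $-0.1$ & \\
\hline
$r_{12}$ [GeV$^{-1}$] & $1.664\pm0.074$ & 1.619 & $-0.6$ & \\
$r_{23}$ & $2.620\pm0.156$ & 2.708 & $0.6$ & \\
$r_{21}/r_{22}$ & $0.1325\pm0.0084$ & 0.1257 & $-0.8$ & 0.124\\
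\hline\hline
$|\psi_{2S}(0)/\psi_{1S}(0)|^2$ & $0.513\pm0.012$ & 0.521 & & 0.49\\
$|\psi_{3S}(0)/\psi_{1S}(0)|^2$ & $0.396\pm0.009$ & 0.396 & & 0.36\\
\hline\hline
\end{tabular}
\end{center}

\begin{center}
{\bf Table 2}\\
Eigenfunctions of the model (\ref{stair}), (\ref{jump}). For each state the
upper line gives $u$ and the lower line $u'$. Values up to $x_*$ are propagated
outwards and those beyond it inwards. The last column gives $u'/u$ at $x_*$ for
the regular solution (upper line) and the decaying solution (lower line). The
arithmetic was carried to at least six decimals.

\medskip
\footnotesize
\begin{tabular}{||l|r||r|r|r|r|r|r||c|r||}
\hline\hline
 & $E$ & $x_1$ & $x_2$ & $x_3^-$ & $x_3^+$ & $x_4$ & $x_5$ & $x_*$ & $u'/u$\\
\hline\hline
$1S$ & $-0.00014$ & 0.1844 & 0.6929 & 0.4020 & 0.3293 & 0.0541 & 0.0009 & $x_3^+$ & $-0.58907$\\
 & & 0.7695 & $-0.0093$ & $-0.1940$ & $-0.1940$ & $-0.0457$ & $-0.0010$ & & $-0.58910$\\
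\hline
$2S$ & 0.56312 & 0.1837 & 0.5528 & $-0.5688$ & $-0.6528$ & $-0.6191$ & $-0.0639$ & $x_4$ & $-0.39534$\\
 & & 0.7591 & $-0.2498$ & $-0.2240$ & $-0.2240$ & 0.2447 & 0.0525 & & $-0.39531$\\
\hline
$3S$ & 0.89466 & 0.1832 & 0.4776 & $-0.5905$ & $-0.5482$ & 0.3948 & 0.4817 & $x_5$ & $-0.58594$\\
 & & 0.7530 & $-0.3673$ & 0.1129 & 0.1129 & 0.3057 & $-0.2823$ & & $-0.58595$\\
\hline
$1P$ & 0.43943 & 0.0400 & 1.2578 & 3.4103 & 3.1819 & 1.3669 & 0.0781 & $x_3^+$ & $-0.19142$\\
 & & 0.3798 & 1.2184 & $-0.6091$ & $-0.6091$ & $-0.7626$ & $-0.0704$ & & $-0.19141$\\
\hline
$2P$ & 0.79983 & 0.0400 & 1.1714 & 1.0049 & 0.3999 & $-2.5930$ & $-0.9078$ & $x_4$ & $-0.02442$\\
 & & 0.3792 & 0.9921 & $-1.6134$ & $-1.6134$ & 0.0633 & 0.6101 & & $-0.02440$\\
\hline
$3P$ & 1.05700 & 0.0400 & 1.1123 & $-0.0023$ & $-0.6133$ & $-1.2404$ & 2.2312 & $x_5$ & $-0.44024$\\
 & & 0.3788 & 0.8411 & $-1.6293$ & $-1.6293$ & 1.4337 & $-0.9823$ & & $-0.44020$\\
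\hline
$1D$ & 0.70439 & 0.0008 & 0.1827 & 1.7085 & 1.7885 & 1.5885 & 0.2345 & $x_4$ & $-0.34013$\\
 & & 0.0117 & 0.3335 & 0.2134 & 0.2134 & $-0.5403$ & $-0.1777$ & & $-0.34013$\\
\hline\hline
\end{tabular}
\end{center}

\begin{center}
{\bf Table 3}\\
Above: contributions of the six intervals to the norms, from (\ref{norm}). The
same formula gives $N_{3P}=38.4$ and $N_{1D}=16.4$. Below: the five terms of
(\ref{dip}) and the resulting matrix elements.

\medskip
\small
\begin{tabular}{||l||r|r|r|r|r|r||r||}
\hline\hline
 & $i=0$ & 1 & 2 & 3 & 4 & 5 & $N$\\
\hline
$1S$ & 0.0024 & 0.3296 & 0.9430 & 0.0866 & 0.0017 & 0.0000 & 1.3633\\
$2S$ & 0.0024 & 0.2664 & 0.3334 & 1.5547 & 0.4580 & 0.0025 & 2.6174\\
$3S$ & 0.0024 & 0.2352 & 0.4269 & 0.2842 & 2.3002 & 0.1980 & 3.4469\\
$1P$ & 0.000 & 0.521 & 21.887 & 15.607 & 1.667 & 0.003 & 39.685\\
$2P$ & 0.000 & 0.475 & 8.411 & 8.651 & 19.676 & 0.614 & 37.827\\
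\hline\hline
 & $x_1$ & $x_2$ & $x_3$ & $x_4$ & $x_5$ & Sum & $x_{kn}$\\
\hline
$1P,1S$ & 0.1574 & 2.1074 & 1.1307 & 0.0558 & 0.0001 & 3.4514 & 2.428\\
$1P,2S$ & 0.1568 & 1.6812 & $-1.7360$ & $-0.6382$ & $-0.0052$ & $-0.5414$ & 3.472\\
$2P,1S$ & 0.1574 & 1.9627 & 0.3678 & $-0.1059$ & $-0.0008$ & 2.3812 & 0.518\\
$2P,2S$ & 0.1568 & 1.5658 & $-0.6951$ & 1.2107 & 0.0608 & 2.2990 & 4.124\\
$2P,3S$ & 0.1565 & 1.3527 & $-0.8750$ & $-0.7720$ & $-0.4585$ & $-0.5963$ & 5.807\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
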